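\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Equistable Graphs Need Not Be Normal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boros, Gurvich, and Milani\v{c} asked whether every equistable graph is weakly CIS, $\cap$-weakly triangle, or at least normal. We show that all three answers are negative, even for strongly equistable graphs, and that the Schl\"afli graph on $27$ vertices is a simultaneous counterexample. We also settle a second question of the same authors by proving that the classes of $\cap$-semi-weakly CIS, $\cap$-strongly equistable, and $\cap$-equistable graphs are pairwise distinct. Finally, we construct a graph that is strongly equistable and $\cap$-weakly triangle but not weakly CIS.
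\end{abstract}

\subjclass[2020]{Primary 05C69; Secondary 05C17, 05C75, 51E12}

\keywords{Equistable graph, normal graph, weakly CIS graph, strong clique, Schl\"afli graph, generalized quadrangle}

\maketitle

\section{Introduction}

We consider finite simple graphs with at least one vertex. A clique or a stable set is \emph{maximal} if no other one contains it. For a graph $G=(V,E)$, a function $\varphi:V\to\R$, and a set $T\subseteq V$, write $\varphi(T)=\sum_{v\in T}\varphi(v)$, and let
\[
  W(G)=\{\varphi\in\R^V:\varphi(S)=1\text{ for every maximal stable set }S\text{ of }G\}.
\]

Following Payan \cite{Payan}, we call $G$ \emph{equistable} if there is a nonnegative $\varphi\in W(G)$ for which the maximal stable sets are the only sets of weight $1$. Mahadev, Peled, and Sun \cite{MPS} called $G$ \emph{strongly equistable} if, for every nonempty $T\subseteq V$ that is not a maximal stable set and every $\gamma\le1$, some nonnegative $\varphi\in W(G)$ satisfies $\varphi(T)\ne\gamma$. They proved that such graphs are equistable and conjectured the converse.

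Much of the work on equistable graphs has tried to explain their weights through intersections of cliques and stable sets. A clique is \emph{strong} if it meets every maximal stable set, which means that its indicator function belongs to $W(G)$. A graph is \emph{CIS} if all its maximal cliques are strong \cite{ABG}, and \emph{semi-weakly CIS} if each of its edges lies in a strong clique. The semi-weakly CIS graphs are the general partition graphs \cite{MRD}, and they are strongly equistable \cite{MM}. Orlin conjectured that every equistable graph is semi-weakly CIS, and Miklavi\v{c} and Milani\v{c} conjectured that every equistable graph has a strong clique; see \cite{MM}. Milani\v{c} and Trotignon \cite{MT} disproved these two conjectures, together with that of Mahadev, Peled, and Sun, using complements of line graphs of triangle-free graphs.

Weaker intersection properties remained possible. Two set families $\cC$ and $\cS$ are \emph{cross-intersecting} if $C\cap S\ne\varnothing$ for all $C\in\cC$ and $S\in\cS$. A graph is \emph{normal} if it has a family of cliques and a family of stable sets that are cross-intersecting and each cover the vertex set. K\"orner \cite{Korner} introduced normal graphs as an extension of perfect graphs, and they arise in the theory of graph entropy \cite{CKLMS}. A graph is \emph{weakly CIS} if it has cross-intersecting families of maximal cliques and of maximal stable sets, the first covering all edges and the second covering all pairs of nonadjacent vertices.

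A maximal stable set $S$ has the \emph{triangle property} if any two adjacent vertices outside $S$ have a common neighbor in $S$. A graph is a \emph{triangle graph} if all its maximal stable sets have this property, and it is \emph{weakly triangle} if every pair of nonadjacent vertices lies in a maximal stable set having it. For a property $\mathcal P$, a graph is called $\cap$-$\mathcal P$ if the graph and its complement both have $\mathcal P$. The known implications that concern us are
\begin{equation}\label{eq:chain}
\begin{aligned}
  \text{semi-weakly CIS}
  &\;\Rightarrow\;\text{strongly equistable}
  \;\Rightarrow\;\text{equistable}\\
  &\;\Rightarrow\;\text{triangle}
  \;\Rightarrow\;\text{weakly triangle}
\end{aligned}
\end{equation}
and
\begin{equation}\label{eq:chain2}
\begin{aligned}
  \text{semi-weakly CIS}
  &\;\Rightarrow\;\text{weakly CIS}\\
  &\;\Rightarrow\;\text{normal and $\cap$-weakly triangle}.
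\end{aligned}
\end{equation}
They can all be found in the systematic comparison of these classes by Boros, Gurvich, and Milani\v{c} \cite{BGM}. That work left open whether any of these consequences of Orlin's conjecture is true \cite[Section~7.16]{BGM}.

\begin{problem}\label{prob:main}
Is every equistable graph weakly CIS? Is it at least $\cap$-weakly triangle, or normal?
\end{problem}

We answer all parts of Problem~\ref{prob:main} in the negative. The counterexample is the Schl\"afli graph, whose vertices are the $27$ lines of a smooth complex cubic surface, two being adjacent when they are skew.

\begin{theorem}\label{thm:main}
The Schl\"afli graph is strongly equistable. It is not normal, and its complement is not weakly triangle. In particular, it is not weakly CIS.
\end{theorem}

Several parts of the argument have antecedents. We test equistability by means of sets of forced weight, as in \cite{MPS,MT}. In a generalized quadrangle these are the tight sets of Payne \cite{Payne}, and our verification is the standard proof that the smallest tight sets are lines. The assertion about the complement is a short observation, which applies equally to the line graph of any triangle-free graph of odd order and minimum degree at least two; compare \cite{MT}. The main point is the failure of normality. It does not follow from the absence of strong cliques, since normality allows one to discard most of the maximal stable sets. We show that a single clique in the covering family already determines enough of the other family to give a contradiction.

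Boros, Gurvich, and Milani\v{c} also left open whether the first two implications in \eqref{eq:chain} can be reversed when each property is imposed on both the graph and its complement \cite[Section~7]{BGM}. Neither can.

\begin{theorem}\label{thm:cap}
There is a $\cap$-strongly equistable graph with no strong clique, and there is a $\cap$-equistable graph that is not strongly equistable. Consequently,
\[
  \cap\text{-semi-weakly CIS}
  \;\subsetneq\;\cap\text{-strongly equistable}
  \;\subsetneq\;\cap\text{-equistable}.
\]
\end{theorem}

Our last result shows that the first question of Problem~\ref{prob:main} has a negative answer even among $\cap$-weakly triangle graphs.

\begin{theorem}\label{thm:weak}
There is a strongly equistable, $\cap$-weakly triangle graph that is not weakly CIS.
\end{theorem}

We do not decide whether every $\cap$-equistable graph, or every $\cap$-triangle graph, is weakly CIS or normal.

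In Section~\ref{sec:lemmas} we give a criterion for equistability and a restriction lemma that passes from weakly CIS graphs to normal graphs. Section~\ref{sec:schlafli} contains the proof of Theorem~\ref{thm:main}. In Section~\ref{sec:cap} we embed an arbitrary equistable graph in a $\cap$-equistable one and deduce Theorems~\ref{thm:cap} and~\ref{thm:weak}.

\section{Forced sets and restriction}\label{sec:lemmas}

Suppose that the affine space $W(G)$ is nonempty. A set $T\subseteq V$ is \emph{forced}, with \emph{value} $\gamma$, if $\varphi(T)=\gamma$ for all $\varphi\in W(G)$. We call a function \emph{positive} if all its values are positive. The following criterion is implicit in \cite{MPS,MT}.

\begin{lemma}\label{lem:forced}
Suppose that $W(G)$ contains a positive function.
\begin{enumerate}
\item[(i)] $G$ is equistable if and only if every forced set of value $1$ is a maximal stable set.
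\item[(ii)] $G$ is strongly equistable if and only if every nonempty forced set of value at most $1$ is a maximal stable set.
\end{enumerate}
\end{lemma}

\begin{proof}
Both conditions are necessary by definition. For sufficiency, note that the positive functions form a nonempty relatively open subset of $W(G)$. Unless $T$ is forced with value $\gamma$, the equation $\varphi(T)=\gamma$ defines a proper, possibly empty, affine subspace of $W(G)$. Finitely many such subspaces cannot cover a nonempty open set. For (i), avoid the subspaces $\varphi(T)=1$ for all sets $T$ other than the maximal stable sets. For (ii), avoid the one subspace determined by the given $T$ and $\gamma$.
\end{proof}

Write $N[z]$ for the set consisting of a vertex $z$ and its neighbors. Deleting $N[z]$ preserves the CIS property; see \cite[Lemma~2.1]{LT} for a multicolored form of this principle. We need the following variant for weakly CIS graphs.

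\begin{lemma}\label{lem:restriction}
Let $G=(V,E)$ be a weakly CIS graph without isolated vertices, and let $z$ be a vertex for which $X=V\setminus N[z]$ is nonempty. Then $G[X]$ is normal.
\end{lemma}

\begin{proof}
Let $\cC$ and $\cS$ witness that $G$ is weakly CIS. The members of $\cS$ containing $z$ cover $X$, because $\cS$ covers every pair $\{z,x\}$ with $x\in X$. The members of $\cC$ meeting $X$ also cover $X$, because every vertex lies in an edge. If $C\in\cC$ meets $X$, then $z\notin C$. If $S\in\cS$ contains $z$, then $S\subseteq X\cup\{z\}$. For such $C$ and $S$, the nonempty set $C\cap S$ therefore lies in $X$. The traces of these two subfamilies on $X$ show that $G[X]$ is normal.
\end{proof}

\section{The Schl\"afli graph}\label{sec:schlafli}

Let $s,t\ge1$ be integers. A \emph{generalized quadrangle of order $(s,t)$} consists of a finite nonempty set of points and a family of $(s+1)$-element sets of points, called lines. Each point lies on $t+1$ lines, and two distinct points lie on at most one common line; if they do, they are \emph{collinear}. Finally, the following axiom holds.
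\begin{enumerate}
\item[(Q)] A point outside a line is collinear with exactly one point of that line.
\end{enumerate}
The \emph{noncollinearity graph} has the points as vertices, two distinct points being adjacent when they are not collinear. By (Q), a point collinear with two points of a line lies on that line. Hence the maximal stable sets of this graph are exactly the lines.

\begin{proposition}\label{prop:gq}
The noncollinearity graph $G$ of a generalized quadrangle is strongly equistable.
\end{proposition}

\begin{proof}
The constant function $\varphi=1/(s+1)$ lies in $W(G)$. For a point $p$, define
\[
  f_p(x)=
  \begin{cases}
    s^2 & \text{if }x=p,\\
    -s & \text{if $x\ne p$ is collinear with $p$},\\
    1 & \text{otherwise}.
  \end{cases}
\]
The sum of $f_p$ over a line through $p$ is $s^2-s\cdot s=0$. By (Q), its sum over any other line is $-s+s=0$. Thus $\varphi+f_p\in W(G)$.

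Let $T$ be a nonempty forced set of value at most $1$. Then $|T|\le s+1$, and $f_p(T)=0$ for every $p$. If $p\in T$ is collinear with $d$ other points of $T$, then $0=f_p(T)\ge s^2-sd$, so $d\ge s$. It follows that $T$ consists of $s+1$ pairwise collinear points, and so is a line. Now apply Lemma~\ref{lem:forced}(ii).
\end{proof}

We use the classical model of the quadrangle of order $(2,4)$; see \cite[Chapter~6]{PT}. Write $[n]=\{1,\ldots,n\}$. The $27$ points are
\[
  a_i,\ b_i\quad(i\in[6]),
  \qquad
  c_{ij}=c_{ji}\quad(i,j\in[6],\ i\ne j).
\]
The $45$ lines are the $30$ sets
\[
  L_{ij}=\{a_i,b_j,c_{ij}\}\qquad(i\ne j)
\]
and the $15$ sets $\{c_{ij},c_{kl},c_{mn}\}$ with $\{i,j,k,l,m,n\}=[6]$, which we call \emph{$c$-lines}. Thus $a_i$ and $b_j$ are collinear when $i\ne j$; the point $c_{ij}$ is collinear with $a_i,a_j,b_i,b_j$; and two $c$-points are collinear when their index pairs are disjoint. There are no other collinear pairs.

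The \emph{Schl\"afli graph} $\Gamma$ is the noncollinearity graph of this quadrangle. We use the well-known fact that its automorphism group, the Weyl group of type $E_6$, is transitive on its edges; see \cite[Chapter~10]{BvM}.

\begin{lemma}\label{lem:cliques}
Every maximal clique of $\Gamma$ is mapped by an automorphism to
\[
  A=\{a_1,\ldots,a_6\}
  \qquad\text{or}\qquad
  Y=\{c_{16},\ldots,c_{56}\}.
\]
\end{lemma}

\begin{proof}
By edge-transitivity, it suffices to classify the maximal cliques containing $a_6$ and $b_6$. The common neighbors of these two vertices form the set
\[
  P=\{c_{ij}:i,j\in[5],\ i\ne j\}.
\]
A maximal family of pairwise intersecting $2$-subsets of $[5]$ is a star with four members or a triangle with three members. The permutations of $[5]$ induce automorphisms of $\Gamma$ and act transitively on the families of each kind. Hence the maximal cliques form two orbits, one of cliques of size $6$ and one of cliques of size $5$. The set $A$ is a clique of size $6$. The set $Y$ is a clique of size $5$, and it is maximal because every other point is collinear with a point of $Y$.
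\end{proof}

We come to the main step.

\begin{proposition}\label{prop:normal}
The graph $\Gamma$ is not normal.
\end{proposition}

\begin{proof}
Suppose that $\cC$ and $\cS$ are cross-intersecting families of cliques and of stable sets, each covering the $27$ points. Enlarging their members, we may assume that all of them are maximal. In particular, $\cS$ is a family of lines. By Lemma~\ref{lem:cliques}, we may further assume that $A\in\cC$ or $Y\in\cC$.

\medskip
\noindent\emph{Case 1: $A\in\cC$.}
No $c$-line meets $A$, so every member of $\cS$ has the form $L_{ij}$. Define a digraph on $[6]$ by drawing an arc from $i$ to $j$ whenever $L_{ij}\in\cS$. Since $\cS$ covers all the $c$-points, every two indices are joined by at least one arc.

For $C\in\cC$, put
\[
  J(C)=\{j\in[6]:a_j\notin C\text{ and }b_j\notin C\}.
\]
We first observe that
\begin{equation}\label{eq:J}
  c_{kl}\in C\quad\Longleftrightarrow\quad k,l\in J(C).
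\end{equation}
The forward implication holds because $c_{kl}$ is collinear with $a_k,a_l,b_k,b_l$. Conversely, one of $L_{kl}$ and $L_{lk}$ belongs to $\cS$, and if $k,l\in J(C)$, then $C$ can meet this line only in $c_{kl}$. Since $C$ has no two $c$-points with disjoint index pairs, \eqref{eq:J} gives $|J(C)|\le3$.

If $C$ contained both $a_i$ and $b_j$, then $i=j$, and $C$ would contain no other $a$-point or $b$-point. This would give $|J(C)|=5$. So $C$ has no $b$-point or has no $a$-point. Let $j\in J(C)$ and $i\notin J(C)$, so that $c_{ij}\notin C$. If $C$ has no $b$-point, it misses $L_{ji}=\{a_j,b_i,c_{ij}\}$. If it has no $a$-point, it misses $L_{ij}=\{a_i,b_j,c_{ij}\}$. Therefore either no arc leaves $J(C)$, or no arc enters $J(C)$.

The subsets of $[6]$ that no arc leaves form a chain under inclusion. Indeed, if $J$ and $J'$ were incomparable sets of this kind, an arc between $J\setminus J'$ and $J'\setminus J$ would leave one of them. Likewise, the subsets that no arc enters form a chain. Hence there are two sets, each of size at most $3$, such that every $J(C)$ lies in one of them. By \eqref{eq:J}, the family $\cC$ covers at most $6$ of the $15$ $c$-points, a contradiction.

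\medskip
\noindent\emph{Case 2: $Y\in\cC$.}
For $l\in[5]$, the only line through $a_l$ that meets $Y$ is $L_{l6}$, and the only line through $b_l$ that meets $Y$ is $L_{6l}$. Since $\cS$ covers these points,
\begin{equation}\label{eq:ten}
  \{a_l,b_6,c_{l6}\}\in\cS
  \quad\text{and}\quad
  \{a_6,b_l,c_{l6}\}\in\cS
  \qquad\text{for all }l\in[5].
\end{equation}
We now restrict attention to the ten-point set $P$ from the proof of Lemma~\ref{lem:cliques}. A line meeting both $P$ and $Y$ is a $c$-line, and it has two points in $P$ and one in $Y$. Consequently, the $c$-lines in $\cS$ cover $P$.

We claim that a clique $C\in\cC$ meeting $P$ is disjoint from $Y$. Suppose instead that $C$ contains $c_{ij}\in P$ and a point of $Y$. Then $a_6,b_6\notin C$. For each of the three indices $l\in[5]\setminus\{i,j\}$, we also have $c_{l6}\notin C$, so \eqref{eq:ten} forces $a_l,b_l\in C$. But $a_l$ and $b_{l'}$ are collinear for $l\ne l'$. This proves the claim.

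Collinearity on $P$ defines the Petersen graph, and the traces on $P$ of the $c$-lines in $\cS$ form an edge cover of this graph. Choose a minimal edge cover $F$ among them. It is a spanning forest of stars, say with $m$ stars, the largest of which has $d$ edges. Fix a center of this largest star, and choose $C\in\cC$ containing one of its $d$ leaves. By the claim, $C\cap P$ meets every edge of $F$. It omits the chosen center, so it contains all $d$ leaves, as well as a vertex from each of the other $m-1$ stars. On the other hand, $|C\cap P|\le4$, since the index pairs in $C\cap P$ pairwise intersect. Thus $m+(d+1)\le6$, and
\[
  10=|P|\le m(d+1)\le9,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:gq} and~\ref{prop:normal} show that $\Gamma$ is strongly equistable and not normal. By \eqref{eq:chain2}, it is not weakly CIS.

Let $C$ be a maximal clique of $\Gamma$. It has at most $6$ points, each on $5$ lines, so it misses one of the $45$ lines, say $\{u,v,w\}$. In the complement $\overline\Gamma$, the vertices $u$ and $v$ are adjacent, and by (Q) their only common neighbor is $w\notin C$. Hence no maximal stable set of $\overline\Gamma$ has the triangle property. As $\overline\Gamma$ is not complete, it is not weakly triangle.
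\end{proof}

\section{The self-complementary classes}\label{sec:cap}

The complement of a graph can be made semi-weakly CIS by adding a triangle on each of its edges. We show that, after a preliminary blow-up, this operation preserves equistability of the original graph.

Let $G$ be equistable, and let $\varphi$ witness this. Then $\varphi$ is positive: if $\varphi(v)=0$ and $S$ is a maximal stable set containing $v$, then $S\setminus\{v\}$ would have weight $1$. Since $W(G)$ is defined by equations with rational coefficients, it contains a positive rational function $\rho$. Choose an integer $k\ge5$ such that $k\rho(v)$ is an integer and $k\rho(v)\ge3$ for every vertex $v$.

Let $G'$ be obtained by replacing each vertex $v$ with a stable set of $k\rho(v)$ \emph{copies} of $v$, where copies of $u$ and $v$ are adjacent exactly when $u$ and $v$ are. The maximal stable sets of $G'$ are the blow-ups of those of $G$, and each has exactly $k$ vertices. Next, for every pair $e$ of nonadjacent vertices of $G'$, add a vertex $y_e$. Make the added vertices pairwise adjacent, and join $y_e$ to every vertex of $G'$ outside $e$. Denote the resulting graph by $G^+$. We call the vertices of $G'$ \emph{old}, the vertices $y_e$ \emph{new}, and the sets $e\cup\{y_e\}$ \emph{triples}.

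\begin{lemma}\label{lem:plus}
Let $G$ be equistable.
\begin{enumerate}
\item[(i)] The complement of $G^+$ is semi-weakly CIS.
\item[(ii)] $G^+$ is equistable, and it is strongly equistable if and only if $G$ is.
\item[(iii)] If $G$ has no strong clique, then neither has $G^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every edge of the complement of $G^+$ lies in a triple. In that complement, the triple $e\cup\{y_e\}$ is a clique and is the closed neighborhood of $y_e$, so it meets every maximal stable set. This proves (i).

A stable set of $G^+$ containing $y_e$ lies in $e\cup\{y_e\}$. Since $k\ge3$, the maximal stable sets of $G^+$ are therefore the triples and the maximal stable sets of $G'$. Given a strong clique of $G^+$, the vertices of $G$ that have a copy in it form a strong clique of $G$. This proves (iii).

For (ii), observe that $\psi\in W(G^+)$ if and only if the following two conditions hold:
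\begin{enumerate}
\item[(a)] summing $\psi$ over the copies of each vertex of $G$ gives a member of $W(G)$;
\item[(b)] $\psi(y_e)=1-\psi(e)$ for every $e$.
\end{enumerate}
In particular, $W(G^+)$ contains the positive function $\psi_0$ that equals $1/k$ on old vertices and $1-2/k$ on new vertices. Moreover, we may transfer weight between two copies of the same vertex and then restore (b) by adjusting the new vertices.

Let $T$ be a forced set of $G^+$ of value at most $1$. Since $2(1-2/k)>1$, it contains at most one new vertex. If it contains none, then transferring weight shows that $T$ is the blow-up of a set of vertices of $G$. By (a), this set is forced in $G$ with the same value. Conversely, the blow-up of every forced set of $G$ is forced in $G^+$ with the same value.

It remains to consider $T=T_0\cup\{y_e\}$, where $T_0$ consists of old vertices. The inequality $\psi_0(T)\le1$ gives $|T_0|\le2$. By (b), the quantity $\psi(T_0)-\psi(e)$ is constant on $W(G^+)$. Transferring weight shows that the difference of indicator functions $\mathbf 1_{T_0}-\mathbf 1_e$ is constant on the copies of each vertex. This difference takes each of the values $1$ and $-1$ at most twice, whereas every vertex has at least three copies. Hence it vanishes, and $T$ is a triple.

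Thus the forced sets of $G^+$ of value at most $1$ are the triples and the blow-ups of the forced sets of $G$ of value at most $1$. Assertion (ii) follows from Lemma~\ref{lem:forced}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cap}]
The Schl\"afli graph is strongly equistable, and we saw in the proof of Theorem~\ref{thm:main} that each of its maximal cliques misses a line. By Lemma~\ref{lem:plus} and \eqref{eq:chain}, the graph $\Gamma^+$ is $\cap$-strongly equistable and has no strong clique. Since it has an edge, it is not semi-weakly CIS.

Milani\v{c} and Trotignon \cite[Section~4.1]{MT} constructed a $14$-vertex graph $G$ that is equistable but not strongly equistable. By Lemma~\ref{lem:plus} and \eqref{eq:chain}, the graph $G^+$ is $\cap$-equistable but not strongly equistable.
\end{proof}

The last theorem is obtained by adding one more vertex, so that Lemma~\ref{lem:restriction} recovers a blow-up of the Schl\"afli graph.

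\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Form $\Gamma'$ and $\Gamma^+$ with $\rho=1/3$ and $k=9$, so that each point has three copies. Let $H$ be obtained from $\Gamma^+$ by adding a vertex $z$ adjacent exactly to the new vertices. Then $H$ has no isolated vertex, and $H-N[z]=\Gamma'$. If $\Gamma'$ were normal, replacing each copy by its point in both families would show that $\Gamma$ is normal. By Proposition~\ref{prop:normal} and Lemma~\ref{lem:restriction}, the graph $H$ is not weakly CIS.

We next show that $H$ is strongly equistable. Its maximal stable sets are the triples and the sets $S\cup\{z\}$, where $S$ is a maximal stable set of $\Gamma'$. For real $\varepsilon$, let $\varphi_\varepsilon$ equal $\varepsilon$ on old vertices, $1-2\varepsilon$ on new vertices, and $1-9\varepsilon$ on $z$. Then $\varphi_\varepsilon\in W(H)$, and $\varphi_\varepsilon$ is positive for $0<\varepsilon<1/9$.

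Let $T$ be a nonempty forced set of $H$ of value at most $1$. Its value is positive and equals $\varphi_0(T)$, the number of vertices of $T$ that are not old. Hence there is exactly one such vertex, and the value is $1$. Every member of $W(\Gamma^+)$ extends to a member of $W(H)$ that vanishes on $z$. Therefore $T\setminus\{z\}$ is forced in $\Gamma^+$ with value $1$, and so is a maximal stable set of $\Gamma^+$ by Lemmas~\ref{lem:plus} and~\ref{lem:forced}. It is a triple if $z\notin T$, and a maximal stable set of $\Gamma'$ if $z\in T$. In both cases $T$ is a maximal stable set of $H$. Thus $H$ is strongly equistable by Lemma~\ref{lem:forced}, and weakly triangle by \eqref{eq:chain}.

It remains to show that $\overline H$ is weakly triangle. Let $C_0$ consist of $z$ and all new vertices, and for each maximal clique $K$ of $\Gamma'$ put
\[
  C_K=K\cup\{y_e:e\cap K=\varnothing\}.
\]
These sets are maximal cliques of $H$, and they cover its edges. Indeed, an edge with no old end lies in $C_0$, and an edge with two old ends lies in some $C_K$. For an edge $uy_e$ with $u$ old, choose a maximal clique of $\Gamma$ containing the point of $u$. Represent that point by $u$, and each other point of the clique by a copy outside $e$. This gives a maximal clique $K$ of $\Gamma'$ with $u,y_e\in C_K$.

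Let $C$ be one of these cliques, and take two nonadjacent vertices of $H$ outside $C$. We must find a vertex of $C$ adjacent to neither. If the two vertices lie in a triple, its third vertex will do, because $C$ meets every triple. Otherwise they are $z$ and an old vertex $u$, and $C=C_K$ for some $K$ not containing $u$. By the maximality of $K$, some vertex of $K$ is not adjacent to $u$, and this vertex is not adjacent to $z$ either. Hence the sets $C_0$ and $C_K$ are maximal stable sets of $\overline H$ that have the triangle property and cover its nonadjacent pairs.
\end{proof}

\section*{Statement on AI usage}
This paper was written by an AI system. None of its proofs relies on a computer calculation.

\end{document}
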